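\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{globtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Greedy Proof of Friedgut's Conjecture on Influential Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chattopadhyay and Gurumukhani (2026) that settled Friedgut's conjecture: for any Boolean function on $\Sigma^n$, and any monotone or Borel Boolean function on $[0,1]^n$, some $O_\eps(n/\sqrt{\log n})$ coordinates can force one of the two outputs with probability at least $1-\eps$. Their proof rests on Hatami's pseudo-junta theorem, and a later proof of Friedgut (2026) rests on the junta theorem. Ours needs no structure theorem. We add a wildcard symbol to the alphabet and then choose coordinates greedily, using only the influential coordinate supplied by Bourgain, Kahn, Kalai, Katznelson, and Linial (Israel Journal of Mathematics, 1992).

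With one further step, the same construction gives coalitions of size $O(n\log(1/\eps)/\log n)$, which sharpens Friedgut's bound of $O(n/(\eps\log n))$.
\end{abstract}

\section{Introduction}

Kahn, Kalai, and Linial (KKL)~\cite{KKL88} proved that a balanced function $f:\zo^n\to\zo$ always has a coordinate of influence $\Omega(\log n/n)$. By handing such coordinates to an adversary one after another, they deduced that $O_\eps(n/\log n)$ of them control the output with probability $1-\eps$. Bourgain, Kahn, Kalai, Katznelson, and Linial (BKKKL)~\cite{BKKKL92} showed that the statement about a single coordinate survives when bits are replaced by symbols from any alphabet $\Sigma$, or by points of $[0,1]$.

The greedy deduction does not survive. Let $\Sigma=\{0,\dots,n-1\}$, and let $f$ indicate that no coordinate is $0$. All influences are about $1/e$, yet each of the first $o(n)$ coordinates given to the adversary adds only $O(1/n)$ to its chance of obtaining the output $1$. Friedgut~\cite{Fri04} pointed out this failure and conjectured that $o(n)$ coordinates can always force \emph{one} of the two outputs. Filmus, Hambardzumyan, Hatami, Hatami, and Zuckerman~\cite{FHHHZ19} proved this for product distributions on $\zo^n$. Chattopadhyay and Gurumukhani~\cite{CG26} proved it in full, in the following form.

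\begin{globtheorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:continuous}]\label{thm:intro}
Fix $\eps>0$. Let $f$ be a Boolean function on $\Sigma^n$ for a finite set $\Sigma$, or a monotone or Borel measurable Boolean function on $[0,1]^n$. Then there are a bit $b$ and a set of $O_\eps(n/\sqrt{\log n})$ coordinates which, having seen independent uniform values for all other coordinates, can make $f$ equal to $b$ with probability at least $1-\eps$. The bound does not depend on $\Sigma$.
\end{globtheorem}

We show that the greedy argument proves Theorem~\ref{thm:intro} once a single symbol is added to the alphabet. Friedgut~\cite{Fri26} has already given a proof shorter than the original, which he attributes to ChatGPT working from his suggestions, and which improves the bound to $O(n/(\eps\log n))$. Our construction also recovers that improvement, with a better dependence on $\eps$.

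\begin{globtheorem}[Informal version of Theorem~\ref{thm:sharp}]\label{thm:intro-sharp}
The coalition in Theorem~\ref{thm:intro} can be taken to have size $O(n\log(1/\eps)/\log n)$ for all $\eps\le 1/2$, with an absolute implicit constant.
\end{globtheorem}

\paragraph{Comparison with earlier proofs.}
Both earlier proofs make $f$ monotone, arrange for some form of total influence to be small, encode the coordinates by bits, and apply a structure theorem to the encoded function. In~\cite{CG26}, the bits are biased and the structure theorem is Hatami's~\cite{Hat12}. In~\cite{Fri26}, atoms are placed at both ends of $[0,1]$, and mass is moved from one to the other until the total influence is small. A dyadic encoding then allows an appeal to the junta theorem~\cite{Fri98}.

Our proof of Theorem~\ref{thm:intro} has none of these four steps. It works under one fixed distribution and never considers total influence. Its only substantial input is the single-coordinate theorem of BKKKL, which predates the conjecture and which we use as a black box. (That theorem is itself proved by compression, binary encoding, and hypercontractivity.)

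Several ideas are borrowed. From~\cite{Fri26} we take the idea of adding atoms to the distribution and paying for them with a random coalition, together with the averaging in part~3 of Lemma~\ref{lem:wildcard}. Random coalitions were used for this problem earlier in~\cite{FHHHZ19}. The plan of first trying for the output $0$ and then switching to $1$ is from~\cite{CG26}, and the greedy iteration is that of~\cite{KKL88}. Our contribution is to observe that one atom already repairs this iteration, and that treating the atom as a wildcard makes monotonicity unnecessary.

\paragraph{Connection to collective coin flipping.}
In the model of Ben-Or and Linial~\cite{BL85}, a function $f:\Sigma^n\to\zo$ is a one-round protocol for tossing a common coin, and a coalition is a set of dishonest players who speak last. Theorems~\ref{thm:intro} and~\ref{thm:intro-sharp} limit how many such players a protocol can tolerate, however long its messages are.

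\subsection{Proof Overview}

Call a coordinate \emph{pivotal} if the other coordinates leave the output undetermined. An adversary who wants the output $1$ gains from taking over a pivotal coordinate only when a random value there would have produced $0$. In the example above, this has probability just $1/n$. What we lack is a reasonably likely symbol that produces $0$ \emph{whenever} its coordinate is pivotal.

So we create one. Replace each coordinate by a wildcard $*$ with probability $q$, and let $g$ output $0$ if the wildcards can be filled in to make $f$ output $0$. If $g$ is almost always $0$, then the wildcard positions are a coalition of size about $qn$ that forces $0$. If not, we run the greedy argument on $g$, aiming for $1$. A wildcard in a pivotal coordinate always produces $0$, so taking over a coordinate gains at least $q$ times its influence. By BKKKL, we finish in $O_\eps(n/(q\log n))$ steps. The two coalition sizes balance when $q$ is of order $1/\sqrt{\log n}$.

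\paragraph{Organization.}
Section~\ref{sec:prelim} states the BKKKL theorem and reduces the continuous case to finite alphabets. Section~\ref{sec:main} proves Theorem~\ref{thm:intro}. Section~\ref{sec:sharp} is needed only for Theorem~\ref{thm:intro-sharp}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are natural. We assume throughout that $n\ge2$ and $0<\eps\le1/2$, which loses no generality. For $S\subseteq[n]$, the string $(u,x_{-S})$ is obtained from $x$ by overwriting the coordinates in $S$ with $u$. When $S=\{i\}$ we write $(a,x_{-i})$.

\subsection{Influence of Coalitions and Coordinates}

For a finite set $\Sigma$, a function $f:\Sigma^n\to\zo$, a coalition $S\subseteq[n]$, and $b\in\zo$, let
\[
W_S^b(f)=\{x : f(u,x_{-S})=b\text{ for some }u\in\Sigma^S\},
\qquad
\PP_S^b(f)=\Pr_x[x\in W_S^b(f)],
\]
where $x$ is uniform. Note that $\PP^b_{[n]}(f)=1$ for any value $b$ that $f$ attains. We use the same notation with $[0,1]$ in place of $\Sigma$ when $f$ is monotone or Borel measurable. The set $W_S^b(f)$ is then an up-set, a down-set, or an analytic set, so it is Lebesgue measurable.

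Let $\nu$ be a distribution with full support on a finite set $\Omega$. The \emph{influence} of coordinate $i$ on $h:\Omega^n\to\zo$ is
\[
\Inf_i(h)=\Pr_{z\sim\nu^n}\big[\,a\mapsto h(a,z_{-i})\text{ is not constant on }\Omega\,\big],
\]
and the variance of $h$ is $\Var(h)=\E[h](1-\E[h])$.

\begin{theorem}[\cite{BKKKL92}]\label{thm:bkkkl}
There is an absolute constant $c>0$ such that, for all $\Omega$, $\nu$, and $h$ as above, some $i\in[n]$ satisfies
\[
\Inf_i(h)\ge c\cdot\Var(h)\cdot\frac{\log n}{n}.
\]
\end{theorem}

The theorem is often stated on $[0,1]^n$. Cutting $[0,1]$ into intervals of lengths $\nu(a)$ gives the form above, which also appears in~\cite[Section~2]{GJN16}.

\subsection{Passing to a Finite Alphabet}

A routine second-moment argument handles monotone and Borel functions together.

\begin{claim}\label{claim:sample}
Let $f:[0,1]^n\to\zo$ be monotone or Borel measurable, and let $\delta>0$. There are an integer $r$ and a function $f':[r]^n\to\zo$ with $\PP_S^b(f')\le\PP_S^b(f)+\delta$ for all $S$ and $b$.
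\end{claim}

\begin{proof}
Draw independent uniform points $\xi_{i,a}\in[0,1]$ for $i\in[n]$ and $a\in[r]$. For $y\in[r]^n$, put $\xi(y)=(\xi_{1,y_1},\dots,\xi_{n,y_n})$ and $f'(y)=f(\xi(y))$. Let $w_S^b$ be the fraction of $y$ with $\xi(y)\in W_S^b(f)$. Every $y\in W_S^b(f')$ has this property, so $\PP_S^b(f')\le w_S^b$.

Each $\xi(y)$ is uniform in $[0,1]^n$. Moreover, $\xi(y)$ and $\xi(y')$ are independent unless $y$ and $y'$ agree in some coordinate, which happens for at most an $n/r$ fraction of pairs. Hence $w_S^b$ has mean $\PP_S^b(f)$ and variance at most $n/r$. If $r>2^{n+1}n/\delta^2$, then Chebyshev's inequality and a union bound give an outcome in which $w_S^b\le\PP_S^b(f)+\delta$ for all $2^{n+1}$ pairs $(S,b)$.
\end{proof}

\section{A greedy bound on coalition size}\label{sec:main}

The goal of this section is the following statement.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $f:\Sigma^n\to\zo$, with $\Sigma$ finite, admits $b\in\zo$ and $B\subseteq[n]$ satisfying
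\[
|B|\le\frac{Cn}{\sqrt{\eps\log n}}
\qquad\text{and}\qquad
\PP_B^b(f)\ge1-\eps.
\]
\end{theorem}

\begin{corollary}\label{cor:continuous}
The same holds, with $\sqrt2\,C$ in place of $C$, for every monotone or Borel measurable $f:[0,1]^n\to\zo$.
\end{corollary}

\begin{proof}
Take $f'$ from Claim~\ref{claim:sample} with $\delta=\eps/2$, and apply Theorem~\ref{thm:main} to $f'$ with error $\eps/2$.
\end{proof}

We now fix $f:\Sigma^n\to\zo$ and describe the construction.

\begin{definition}
Let $\Omega=\Sigma\cup\{*\}$, where $*$ is a new symbol. For $0<q<1$, let $\nu_q$ be the distribution that outputs $*$ with probability $q$ and a uniform element of $\Sigma$ otherwise. A \emph{completion} of a string over $\Omega$ is obtained by replacing each $*$ with some element of $\Sigma$. For $z\in\Omega^n$ and $T\subseteq[n]$, define
\[
g(z)=\min\{f(x):x\text{ is a completion of }z\},
\qquad
g_T(z)=\max_{u\in\Omega^T}g(u,z_{-T}).
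\]
\end{definition}

Thus $g_T\ge g_\emptyset=g$. We regard $g_T$ as a function of all $n$ coordinates, although it ignores those in $T$. Expectations, variances, and influences of these functions are taken under $\nu_q^n$.

\begin{lemma}[Wildcard lemma]\label{lem:wildcard}
For all $q\in(0,1)$, $T\subseteq[n]$, and $i\in[n]$:
\begin{enumerate}
\item $\E[g_{T\cup\{i\}}]\ge\E[g_T]+q\cdot\Inf_i(g_T)$.
\item $\PP_T^1(f)\ge\E[g_T]$.
\item Some $R\subseteq[n]$ with $|R|\le2qn$ has $\PP_R^0(f)\ge1-2\E[g]$.
\end{enumerate}
\end{lemma}

We derive the theorem now and verify the lemma in Section~\ref{subsec:wildcard}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=1/\sqrt{\eps\log n}$. We may assume $q<1$, since otherwise $B=[n]$ works. If $\E[g]\le\eps/2$, then part~3 of Lemma~\ref{lem:wildcard} gives a coalition of size at most $2qn$ for $b=0$.

Otherwise, start from $T=\emptyset$ and repeat the following step while $\E[g_T]<1-\eps$. Since $\E[g_T]\ge\E[g]>\eps/2$, we have $\Var(g_T)\ge\eps/4$. Add to $T$ the coordinate that Theorem~\ref{thm:bkkkl} provides for $g_T$. By part~1, this raises $\E[g_T]$ by at least
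\[
q\cdot\frac{c\,\eps\log n}{4n}=\frac{c}{4qn}.
\]
The process therefore stops with $|T|\le4qn/c$, and then part~2 gives $\PP_T^1(f)\ge1-\eps$. The theorem follows with $C=\max\{2,4/c\}$.
\end{proof}

\subsection{Proving the wildcard lemma}\label{subsec:wildcard}

\begin{proof}[Proof of Lemma~\ref{lem:wildcard}]
Generate $z\sim\nu_q^n$ as follows. Choose $x\in\Sigma^n$ uniformly, put each coordinate in a set $R$ independently with probability $q$, and overwrite $x$ with $*$ on $R$.
\begin{enumerate}
\item
Changing a symbol to $*$ only adds completions, so it cannot increase $g$, and hence cannot increase $g_T$. The function $a\mapsto g_T(a,z_{-i})$ therefore has minimum $g_T(*,z_{-i})$. Its maximum is $g_{T\cup\{i\}}(z)$, so
\begin{equation}\label{eq:inf}
\Inf_i(g_T)=\E\big[g_{T\cup\{i\}}(z)-g_T(*,z_{-i})\big].
\end{equation}
The quantity in brackets is independent of $z_i$. It equals $g_{T\cup\{i\}}(z)-g_T(z)$ on the event $z_i=*$, which has probability $q$. As $g_{T\cup\{i\}}\ge g_T$ everywhere, the inequality follows.

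\item
If $g_T(z)=1$, then $g(u,z_{-T})=1$ for some $u$. Let $u'$ be any completion of $u$. Then $(u',x_{-T})$ is a completion of $(u,z_{-T})$, so $f(u',x_{-T})=1$ and $x\in W_T^1(f)$.

\item
We have $g(z)=0$ exactly when $x\in W_R^0(f)$, so $\E[g]=\E_R[1-\PP_R^0(f)]$. By Markov's inequality, $|R|\le2qn$ with probability at least $1/2$. Conditioned on this event, the mean of $1-\PP_R^0(f)$ is at most $2\E[g]$, and some $R$ does no worse than the mean.\qedhere
\end{enumerate}
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{From \texorpdfstring{$n/\sqrt{\log n}$ to $n/\log n$}{n/sqrt(log n) to n/log n}}\label{sec:sharp}

Choosing $q$ together with $T$, rather than in advance, gives a stronger bound.

\begin{theorem}\label{thm:sharp}
In Theorem~\ref{thm:main} and Corollary~\ref{cor:continuous}, one can take $|B|\le C'n\log(1/\eps)/\log n$ for an absolute constant $C'$.
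\end{theorem}

As in~\cite{Fri26}, we control the total influence by differentiating in the mass of an atom, in the manner of the Margulis--Russo formula. The use of a logarithmic scale for probabilities is familiar from sharp threshold arguments such as~\cite{FK96}. We need the following standard form of the BKKKL inequality.

\begin{theorem}[{\cite{BKKKL92}; stated in this form in \cite[Section~2]{GJN16}}]\label{thm:bkkkl-sum}
There is an absolute constant $c'>0$ such that, in the setting of Theorem~\ref{thm:bkkkl}, every nonconstant $h$ satisfies
\[
\sum_i\Inf_i(h)\ge c'\cdot\Var(h)\cdot\log\frac{1}{\max_i\Inf_i(h)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Claim~\ref{claim:sample}, it is enough to treat finite $\Sigma$. Set
\[
L=\log(2/\eps),\qquad K=\max\{2,13/c'\},\qquad k=\left\lceil\frac{KLn}{\log n}\right\rceil,\qquad\lambda=\frac{2L}{k},
\]
so that $L\ge1$ and $\lambda\le1$. We find a coalition of size at most $4k$, and may assume $k<n/2$.

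Write $p_T(q)=\E_{\nu_q^n}[g_T]$, which is a polynomial in $q$. Call a pair $(T,q)$ \emph{admissible} if $|T|\le k$ and $k\le qn\le2k$. If an admissible pair has $p_T(q)\ge1-\eps$, we are done by part~2 of Lemma~\ref{lem:wildcard}. If one has $p_T(q)\le\eps/2$, we are done by part~3, because $g\le g_T$. Suppose for contradiction that neither happens. Then
\[
\ell_T(q):=\log\frac{p_T(q)}{1-p_T(q)}\in(-L,L)
\]
for every admissible pair.

\paragraph{Choosing $T$ and $q$.}
Fix an admissible pair that maximizes
\[
\ell_T(q)+\lambda\,(qn-|T|).
\]
This expression exceeds $3L$ at $(\emptyset,2k/n)$, and it is less than $3L$ whenever $|T|=k$ or $qn=k$. So the maximizer has $|T|<k$ and $qn>k$, and it stays admissible if we add a coordinate to $T$ or slightly decrease $q$. Put $p=p_T(q)$ and $V=p(1-p)>0$.

\paragraph{Adding a coordinate.}
Let $p_i=p_{T\cup\{i\}}(q)\ge p$. Maximality gives $\ell_{T\cup\{i\}}(q)\le\ell_T(q)+\lambda$, that is, $p_i(1-p)\le e^\lambda p(1-p_i)$. Subtracting $p(1-p_i)$ from both sides gives
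\begin{equation}\label{eq:up}
p_i-p\le(e^\lambda-1)\,p(1-p_i)\le2\lambda V.
\end{equation}

\paragraph{Decreasing $q$.}
Maximality also gives $\ell_T'(q)+\lambda n\ge0$, that is, $-p_T'(q)\le\lambda nV$. Let $s_i=\E[g_T\mid z_i=*]$ and $t_i=\E[g_T\mid z_i\ne*]$. Then $p=qs_i+(1-q)t_i$ for each $i$, and the product rule gives $p_T'(q)=\sum_i(s_i-t_i)$. Hence
\begin{equation}\label{eq:down}
\sum_i(p-s_i)=-(1-q)\,p_T'(q)\le\lambda nV.
\end{equation}

\paragraph{The contradiction.}
By part~1 of Lemma~\ref{lem:wildcard}, \eqref{eq:up}, and $V\le1/4$, every $i$ satisfies
\[
\Inf_i(g_T)\le\frac{2\lambda V}{q}\le\frac{Ln}{k^2}\le\frac{(\log n)^2}{4n}\le\frac1{\sqrt n}.
\]
Theorem~\ref{thm:bkkkl-sum} thus gives $\sum_i\Inf_i(g_T)\ge(c'/2)\,V\log n$. On the other hand, \eqref{eq:inf} says that $\Inf_i(g_T)=p_i-s_i$, so \eqref{eq:up} and \eqref{eq:down} give
\[
\sum_i\Inf_i(g_T)\le3\lambda nV\le\frac6K\,V\log n.
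\]
These two bounds are incompatible, since $K>12/c'$.
\end{proof}

\subsection*{Conclusion}

The only obstacle to iterating BKKKL is that a pivotal coordinate may almost never take a value that hurts the adversary. A wildcard removes this obstacle at the price of a small random coalition. The argument does not narrow the gap between $n/\log n$ and the lower bound of order $n/(\log n)^2$ due to Ajtai and Linial~\cite{AL93}, a gap that is already present for $\Sigma=\zo$.

\begin{thebibliography}{FHHHZ19}

\bibitem[AL93]{AL93}
M.~Ajtai and N.~Linial.
The influence of large coalitions.
\emph{Combinatorica}, 13:129--145, 1993.

\bibitem[BL85]{BL85}
M.~Ben-Or and N.~Linial.
Collective coin flipping, robust voting schemes and minima of Banzhaf values.
In \emph{FOCS}, pages 408--416, 1985.

\bibitem[BKKKL92]{BKKKL92}
J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial.
The influence of variables in product spaces.
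\emph{Israel Journal of Mathematics}, 77:55--64, 1992.

\bibitem[CG26]{CG26}
E.~Chattopadhyay and M.~Gurumukhani.
A resolution of Friedgut's conjecture on influential coalitions.
arXiv:2609.16401, 2026.

\bibitem[FHHHZ19]{FHHHZ19}
Y.~Filmus, L.~Hambardzumyan, H.~Hatami, P.~Hatami, and D.~Zuckerman.
Biasing Boolean functions and collective coin-flipping protocols over arbitrary product distributions.
In \emph{ICALP}, 2019. arXiv:1902.07426.

\bibitem[Fri98]{Fri98}
E.~Friedgut.
Boolean functions with low average sensitivity depend on few coordinates.
\emph{Combinatorica}, 18:27--35, 1998.

\bibitem[Fri04]{Fri04}
E.~Friedgut.
Influences in product spaces: KKL and BKKKL revisited.
\emph{Combinatorics, Probability and Computing}, 13:17--29, 2004.

\bibitem[Fri26]{Fri26}
E.~Friedgut.
Small influential coalitions in $[0,1]^n$ via the junta theorem.
arXiv:2610.03086, 2026.

\bibitem[FK96]{FK96}
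E.~Friedgut and G.~Kalai.
Every monotone graph property has a sharp threshold.
\emph{Proceedings of the American Mathematical Society}, 124:2993--3002, 1996.

\bibitem[GJN16]{GJN16}
G.~R.~Grimmett, S.~Janson, and J.~R.~Norris.
Influence in product spaces.
\emph{Advances in Applied Probability}, 48(A):145--152, 2016. arXiv:1207.1780.

\bibitem[Hat12]{Hat12}
H.~Hatami.
A structure theorem for Boolean functions with small total influences.
\emph{Annals of Mathematics}, 176:509--533, 2012.

\bibitem[KKL88]{KKL88}
J.~Kahn, G.~Kalai, and N.~Linial.
The influence of variables on Boolean functions.
In \emph{FOCS}, pages 68--80, 1988.

\end{thebibliography}

\end{document}
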